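\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\pol}{{\cal P}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\head}[1]{\bigskip\noindent\underline{\bf #1}}

\title{\Large Exact spin transfer to $\Lambda$ particles from the decay\\
of hyperons produced by polarized quarks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We derive the longitudinal and transverse polarization, as functions of the
light-front momentum fraction, of $\Lambda$ particles from
$\Sigma^0\to\Lambda\gamma$ and from the strong decay of a hyperon of any spin
$J$ into $\Lambda$ and a spinless meson. The formulas hold for any spin state
of the parent and at any energy. For the $\Sigma^*$ we show that the usual
description by a constant transfer coefficient is exact for one moment only,
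the one weighted by momentum. For every moment we find the domain of spin
transfers $(c_L,c_T)$ allowed by positivity. The momentum weighted transfers
obey $|c_L|+2|c_T|\le 1+1/J$ for any parity conserving decay. In the static
limit the quark model value $5/9$ for the $\Sigma^*$ saturates this bound.
\end{abstract}

The transfer of spin from a quark to a $\Lambda$ has been measured in $Z$
decays \cite{lep} and in deep inelastic scattering (DIS) of polarized muons,
positrons and electrons \cite{dis}. The perturbative description of such
transfers continues to improve \cite{nlo}. Many of the observed $\Lambda$'s,
however, come from $\Sigma^0\to\Lambda\gamma$ and $\Sigma^*\to\Lambda\pi$, and
these decays must be understood before the data can be related to the spin
structure of the $\Lambda$ itself.

Ashery and Lipkin \cite{al}, following quark model treatments
\cite{gus,koz}, wrote the polarization as $P_\Lambda=c\,P_q$ and found
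\begin{equation}
c(\Sigma^0)=-\tfrac13\,\Delta q(\Sigma^0),\qquad
c(\Sigma^*)=\tfrac53\,\Delta q(\Sigma^*).
\label{AL}
\end{equation}
Here a quark of positive helicity is taken to populate the state $m$ of the
parent in proportion to $\frac12+m\,\Delta q$. The na\"{\i}ve quark model has
$\Delta q(\Sigma^*)=1/3$ and thus $c(\Sigma^*)=5/9$. Eq.~(\ref{AL}) assumes
rotationally invariant fragmentation, averages over all decay angles, and
neglects the motion of the $\Lambda$ in the frame of the parent. This leaves
three questions: 1) what replaces eq.~(\ref{AL}) when the $\Lambda$ is selected
by its momentum and the parent is in an arbitrary spin state? 2) is there an
observable for which a constant coefficient is exact? 3) how large can the
transfer be if no model of fragmentation is used?

Later calculations for DIS include the loss of momentum in the decay but keep
a constant spin transfer; see eq.~(35) of ref.~\cite{zhou}. The closest
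work is that of Pan, Chen, Song and Wei \cite{pan}, who give the longitudinal
kernel with the Wigner rotation for the weak decay of a spin-1/2 parent. They
average over the polarization of spin-3/2 parents. Momentum dependent transfer
has been calculated for nuclear collisions \cite{bec,xia}, where the parents
are weakly polarized and ref.~\cite{bec} keeps their vector polarization only.
The fragmentation functions of spin-3/2 baryons, with their tensor components of
rank 2 and 3, are classified in ref.~\cite{zhao}. Positivity conditions on the
corresponding parton distributions are given in ref.~\cite{fu}. Here we answer
the three questions, keeping all tensor components and both directions of
polarization.

\medskip
We make the following assumptions:

1. A parent $B$ of spin $J$ and mass $M$ is produced and then decays.
Interference with other parents and with nonresonant production is neglected.
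A finite width is included by averaging the kernels below over $M$.

2. The decay conserves parity.

3. The $\Lambda$'s are summed over transverse momentum, and their momentum
fraction and spin axes are the light-front ones defined below.

4. Fragmentation is described by amplitudes for a quark of given helicity, which
conserve parity and the angular momentum about the jet axis.

\noindent
The last assumption enters only when the spin of $B$ is related to that of the
quark. We do not assume that the quark keeps its spin or that the spectators
are unpolarized. Antihyperons obey the same formulas.

\medskip
Let $n$ be the null vector along the motion of the target in the Breit frame,
and $q$ the momentum of the virtual photon. A particle of momentum $p$ has the
momentum fraction $z=p\cdot n/q\cdot n$. If its mass is $m_0$, its spin axes are
\begin{equation}
e_3=\frac{p}{m_0}-\frac{m_0\,n}{p\cdot n},\qquad
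e_i=v_i-\frac{v_i\cdot p}{p\cdot n}\,n\quad(i=1,2),
\label{axes}
\end{equation}
where $v_1,v_2$ are fixed orthonormal spacelike vectors orthogonal to $n$. The
spin vector of the $\Lambda$ is $S=\sum_a\pol_a e_a$, and $\pol_3$ and $\pol_1$
are its longitudinal and transverse polarizations.

Adding a multiple of $n$ to $v_i$ does not change eq.~(\ref{axes}). We may
therefore use the axes $e_1,e_2$ of the parent as $v_1,v_2$ for the $\Lambda$.
In the rest frame of the parent $n\propto(1,0,0,-1)$. With $p^+=p^0+p^3$ and
$S^+=S^0+S^3$ in this frame, the ratio $y=z_\Lambda/z_B$ and the polarizations
are
\begin{equation}
y=\frac{p^+}{M},\qquad y\,\pol_3=\frac{m_\Lambda S^+}{M},\qquad
y\,\pol_1=\frac{p^+S^1-p^1S^+}{M}.
\label{lf}
\end{equation}
The momentum of the parent has disappeared. This is why no high energy
approximation will be needed.

In a two-body decay the $\Lambda$ has a fixed velocity $\beta=\tanh\chi$, with
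$\gamma=\cosh\chi$, and a direction $\hat p=(\theta,\phi)$. We put
$\mu=\cos\theta$ and
\begin{equation}
\mu'=\cos\theta'=\frac{\mu+\beta}{1+\beta\mu},\qquad
u=\frac{1-\mu^2}{1+\beta\mu}=1-\mu\mu'=\gamma\sin\theta\sin\theta'.
\label{u}
\end{equation}
Let $\pol_p,\pol_\theta,\pol_\phi$ be the polarization along
$\hat p,\hat\theta,\hat\phi$ after a pure boost to the $\Lambda$ rest frame.
Then $S^0=\gamma\beta\pol_p$ and
$\vec S=\gamma\pol_p\hat p+\pol_\theta\hat\theta+\pol_\phi\hat\phi$.
Eq.~(\ref{lf}) gives $y=\gamma m_\Lambda(1+\beta\mu)/M$ and the Melosh
rotation \cite{mel}
\begin{equation}
\pol_3=\mu'\pol_p-\sin\theta'\,\pol_\theta,\qquad
\pol_1=\cos\phi\,(\sin\theta'\,\pol_p+\mu'\pol_\theta)-\sin\phi\,\pol_\phi .
\label{mel}
\end{equation}

We denote by $\rho(z)$ the spin density matrix of the parents, summed over
transverse momentum and normalized to their number per unit $z$. The number of
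decay $\Lambda$'s per unit $z$ is $D(z)$. The same number weighted by $\pol_3$
or $\pol_1$ is $G(z)$ or $H(z)$. We omit the branching ratio. The spin transfers
are $c_L=G/D$ for a quark of positive helicity and $c_T=H/D$ for a quark
polarized along axis 1. Angular brackets mean
$\av{f}=\frac12\int_{-1}^1f\,d\mu$.

\head{$\Lambda$ from a parent of any spin.}
Consider the decay into $\Lambda$ and a spinless meson, and put $j=J+\frac12$.
Parity leaves one helicity amplitude \cite{jw}: $A_{1/2}=1$,
$A_{-1/2}=\epsilon$, where $\epsilon=\pm1$ for orbital angular momentum
$J\mp\frac12$. Let $r$ be the matrix $\rho$ in axes whose third direction is
$\hat p$. The helicity density matrix of the $\Lambda$ is
$jA_\lambda r_{\lambda\lambda'}A_{\lambda'}$, and its trace $W$ is the angular
distribution. We expand
\begin{equation}
R(\hat p)=2j\,r_{\frac12\frac12}=\sum_{l=0}^{2J}R_l(\hat p)
\end{equation}
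in spherical harmonics. The term $R_l$ comes from the rank $l$ part of $\rho$.
Then
\begin{equation}
W=\sum_{l\ \rm even}R_l,\qquad W\pol_p=\sum_{l\ \rm odd}R_l,\qquad
W(\pol_\theta\hat\theta+\pol_\phi\hat\phi)
=2\epsilon j\sum_{l\ \rm odd}\frac{\nabla R_l}{l(l+1)},
\label{BF}
\end{equation}
where $\nabla$ is the gradient on the unit sphere.

These are the relations of Byers and Fenster \cite{bf}, and we recall their
proof. The first two follow from
$r_{-\frac12-\frac12}(\hat p)=r_{\frac12\frac12}(-\hat p)$. For the third take
$r=\sum_\nu r_\nu T_{l\nu}$, with tensor operators $T_{l\nu}$. The diagonal
elements of $T_{l0}$ for $m=\pm\frac12$ are $\tau$ and $(-1)^l\tau$. Tilting
$\hat p$ toward the first axis changes $r$ at the rate $\frac12[J_+-J_-,r]$,
and hence $R_l$ at the rate $j\tau\sqrt{l(l+1)}\,(r_{-1}-r_1)$. The
component of $W\vec\pol$ along that axis is
$\epsilon j(r_{\frac12-\frac12}+r_{-\frac12\frac12})$. We use
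$T_{l,\pm1}=[J_\pm,T_{l0}]/\sqrt{l(l+1)}$ and
$\langle\frac12|J_+|-\frac12\rangle=j$. The component is then zero for even $l$
and $2\epsilon j^2\tau(r_{-1}-r_1)/\sqrt{l(l+1)}$ for odd $l$. The first axis
can be any direction normal to $\hat p$, so eq.~(\ref{BF}) follows.

Since $y$ does not depend on $\phi$, we can average over $\phi$ at fixed $z$.
By eq.~(\ref{mel}) only two terms of each $R_l$ survive:
\begin{equation}
R_l=a_l\,P_l(\mu)+b_l\sin\theta\,P_l'(\mu)\cos\phi+\dots
\label{ab}
\end{equation}
Here $P_l$ is a Legendre polynomial. The lowest coefficients are $a_0=\Tr\rho$
and
\begin{equation}
a_1=\frac{3\,\Tr\rho J_3}{2J(J+1)},\qquad b_1=\frac{3\,\Tr\rho J_1}{2J(J+1)}.
\label{a1}
\end{equation}
We insert eqs.~(\ref{BF}) and (\ref{ab}) in eq.~(\ref{mel}), and use Legendre's
equation in the form $\partial_\theta(\sin\theta P_l')=l(l+1)P_l-\mu P_l'$.
This answers the first question:
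\begin{equation}
\begin{gathered}
D(z)=\sum_{l\ \rm even}\av{\frac{a_l(z/y)}{y}\,P_l},\\
G(z)=\sum_{l\ \rm odd}\av{\frac{a_l(z/y)}{y}\,K^L_l},\qquad
H(z)=\sum_{l\ \rm odd}\av{\frac{b_l(z/y)}{y}\,K^T_l},
\end{gathered}
\label{main}
\end{equation}
with the kernels
\begin{equation}
K^L_l=\mu'P_l+\frac{2\epsilon j}{\gamma}\,\frac{uP_l'}{l(l+1)},\qquad
K^T_l=\frac{uP_l'}{2\gamma}+\epsilon j\left[\mu'P_l+\frac{uP_l'}{l(l+1)}\right].
\label{ker}
\end{equation}
For $J=\frac12$ we have $K^L_1=\mu\mu'+\epsilon\sin\theta\sin\theta'$. This has
the form found in ref.~\cite{pan}, with $\theta'$ in place of their Wick angle
and $\epsilon$ in place of the weak decay parameter.

It will be useful to write the three sums over $l$ in the helicity basis, as
\begin{equation}
\sum_m d_m\,\rho_{mm},\qquad \sum_m g_m\,\rho_{mm},\qquad
\sum_k 2h_k\,{\rm Re}\,\rho_{k+\frac12,k-\frac12},
\label{dgh}
\end{equation}
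where $k$ is an integer and $|k|<j$. The symmetry of $T_{l0}$ under $m\to-m$
gives $d_{-m}=d_m$, $g_{-m}=-g_m$ and $h_{-k}=h_k$.

\head{$\Lambda$ from $\Sigma^*\to\Lambda\pi$ and from $\Sigma^0\to\Lambda\gamma$.}
The $\Sigma^*$ has $j=2$ and $\epsilon=1$. The rotation matrices for spin 3/2
give
\[
(a_0,a_1,a_2,a_3)=(1,\tfrac35,-1,-\tfrac35)\quad\mbox{and}\quad
(1,\tfrac15,1,\tfrac95)
\]
for the pure states $m=\frac32$ and $m=\frac12$. A unit value of
$2\,{\rm Re}\,\rho_{k+\frac12,k-\frac12}$ gives
$(b_1,b_3)=(\frac25,\frac35)$ for $k=0$ and $\frac{\sqrt3}{5}(1,-1)$ for $k=1$.
The resulting kernels are listed in table~\ref{tab:k}.

In the $\Sigma^0$ decay the photon helicity must be twice that of the $\Lambda$.
The two $\Lambda$ helicities therefore do not interfere, and each is opposite to
the spin of the parent along $\hat p$. Thus $W=\Tr\rho$ and
$W\vec\pol=-(\Tr\rho\,\vec\sigma\cdot\hat p)\,\hat p$ \cite{gat}.
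Eq.~(\ref{main}) holds with $K^L_1=-(1-u)$ and $K^T_1=-u/2\gamma$.

\begin{table}[t]
\caption{The kernels of eq.~(\ref{dgh}). The variable $u$ is defined in
eq.~(\ref{u}).}
\label{tab:k}
\centering
\vskip 0.4cm
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}\hline\hline
 & $\Sigma^*\to\Lambda\pi$ & $\Sigma^0\to\Lambda\gamma$\\ \hline\hline
$d_{1/2}$ & $\frac12(1+3\mu^2)$ & $1$\\
$d_{3/2}$ & $\frac32(1-\mu^2)$ & \\ \hline
$g_{1/2}$ & $\frac12\left[(9\mu^2-5)(1-u)+(9\mu^2-1)u/\gamma\right]$ & $-(1-u)$\\
$g_{3/2}$ & $\frac32(1-\mu^2)(1-u+u/\gamma)$ & \\ \hline
$h_0$ & $(3\mu^2-1)(1-u)+\frac14u\left[1+3\mu^2+(9\mu^2-1)/\gamma\right]$ & $-u/2\gamma$\\
$h_1$ & $\frac{\sqrt3}{4}\left[(1-\mu^2)(4-3u)+(1-3\mu^2)u/\gamma\right]$ & \\
\hline\hline
\end{tabular}
\end{table}

We first apply these results to the populations of ref.~\cite{al}. These have
$a_1=\Delta q\,D_B$ and no higher rank, where $D_B=\Tr\rho$ is the spectrum of
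the parent. The exact replacement of eq.~(\ref{AL}) is then
\begin{equation}
c_L(\Sigma^0)=-(1-\bar u)\,\Delta q(\Sigma^0),\qquad
c_L(\Sigma^*)=\left[1+\left(\frac2\gamma-1\right)\bar u\right]\Delta q(\Sigma^*),
\label{new}
\end{equation}
where for each parent
\begin{equation}
\bar u(z)=\frac{\av{u\,D_B(z/y)/y}}{\av{D_B(z/y)/y}}.
\end{equation}
The correction is fixed by the unpolarized spectrum of the parent.
Eq.~(\ref{AL}) corresponds to $\bar u=2/3$ and $\gamma=1$.

The sign of the correction follows from Rodrigues' formula,
\begin{equation}
\av{f\,P_l}=\frac{1}{2^l\,l!}\av{(1-\mu^2)^l\,f^{(l)}}.
\label{rod}
\end{equation}
Let $\Phi=z_B^2D_B(z_B)$, evaluated at $z_B=z/y$. Since $1-\mu^2=\frac23(1-P_2)$,
\begin{equation}
\frac23-\bar u=\frac23\,\frac{\av{(P_2+\beta P_1)\,\Phi}}{\av{(1+\beta\mu)\,\Phi}}.
\end{equation}
The variable $1/z_B$ is linear in $\mu$. Hence $\bar u\le2/3$ whenever $\Phi$ is
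an increasing and convex function of $1/z_B$ over the range sampled. For such
falling spectra eq.~(\ref{AL}) overestimates the magnitude of the $\Sigma^*$
transfer and underestimates that of the $\Sigma^0$.

For $D_B\propto z_B^{-N}$ the weight is $(1+\beta\mu)^{N-1}$. We integrate the
numerator of $\bar u$ by parts and use
$\av{(1+\beta\mu)^{N-1}}=\sinh N\chi/(N\beta\gamma^N)$. The result is
\begin{equation}
\bar u_N=\frac{2\,(N\beta\coth N\chi-1)}{(N^2-1)\,\beta^2}.
\label{uN}
\end{equation}
The function $N\beta\coth N\chi$ is strictly concave in $N^2$, as its partial
fraction expansion shows, and equals 1 at $N=1$. Thus $\bar u_N$ decreases with
$N>0$. It equals $2/3$ at $N=2$ and tends to zero at large $N$. The expansion
parameter is $N\beta$, so the correction need not be small for a slow $\Lambda$.
The same selection of forward decays by a falling spectrum is known to polarize
cosmic ray muons \cite{hay}.

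We now return to a general $\rho$. At the upper end of the $\Lambda$ spectrum
only $\mu\to1$ contributes. There $u$, $d_{3/2}$ and $g_{3/2}$ vanish, and
$g_{1/2}=\pm d_{1/2}$. Suppose that $\rho/\Tr\rho$ has a limit at the end of the
parent spectrum, in which the states $m=\pm\frac12$ are populated. Then
\begin{equation}
c_L\;\to\;\pm\,\frac{\rho_{\frac12\frac12}-\rho_{-\frac12-\frac12}}
{\rho_{\frac12\frac12}+\rho_{-\frac12-\frac12}},
\label{end}
\end{equation}
with the upper sign for the $\Sigma^*$ and the lower for the $\Sigma^0$. The
states $m=\pm\frac32$ drop out, although they dominate the angular average in
the quark model. The factors $-1/3$ and $5/3$ in eq.~(\ref{AL}) become $-1$ and
$1$.

\head{The moment for which a constant coefficient is exact.}
By eq.~(\ref{main}), the moments $\int dz\,z^{N-1}$ of $D$, $G$ and $H$ are
given by the same moments of $\rho$, with the kernels averaged with the weight
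$y^{N-1}$. From now on $\rho$, $c_L$ and $c_T$ refer to these moments, and
\begin{equation}
X=\frac{\Tr\rho J_3}{\Tr\rho},\qquad Y=\frac{\Tr\rho J_1}{\Tr\rho}.
\end{equation}

{\em For integer $N\ge2$ only the ranks $l\le N-1$ of $\rho$ contribute.}
This holds for any number of decay products and for any cascade. Indeed, each of
the three quantities in eq.~(\ref{lf}) is the sum of a rotational scalar and
components of vectors. The quantities $y^{N-1}$, $y^{N-1}\pol_3$ and
$y^{N-1}\pol_1$ are products of $N-1$ such factors, at most one of which
contains $S$. They therefore contain no rank above $N-1$. Their averages over
the decay are linear in $\rho$ and covariant under rotations, so higher ranks of
$\rho$ cannot enter.

For $N=2$ parity simplifies the result further. The averages of the polar
vectors $\vec p$ and $\vec p\times\vec S$ and of the pseudoscalar $S^0$ vanish.
The average of $p^0$ is proportional to $\Tr\rho$. Those of the axial vectors
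$\vec S$ and $p^0\vec S-S^0\vec p$ are proportional to $\Tr\rho\vec J$. Thus
\begin{equation}
\frac{\int dz\,z\,G}{\int dz\,z\,D}=t_L\,X,\qquad
\frac{\int dz\,z\,H}{\int dz\,z\,D}=t_T\,Y,
\label{sum}
\end{equation}
where $t_L$ and $t_T$ depend only on the decay. For a spinless meson we use
eqs.~(\ref{a1}) and (\ref{ker}) with $\av{(1+\beta\mu)u}=2/3$, and find
\begin{equation}
t_L=\frac{1+\epsilon(2J+1)/\gamma}{2J(J+1)},\qquad
t_T=\frac{1/\gamma+\epsilon(2J+1)}{2J(J+1)}.
\label{t}
\end{equation}
For the $\Sigma^*$, with $\beta=0.183$, these are $0.658$ and $0.664$. For the
$\Sigma^0$ the same calculation gives $t_L=-2/3$ and $t_T=-2/(3\gamma)$.

{\em For the $\Sigma^*$, $N=2$ is the only real $N$ for which $c_L$ is a
function of $X$ alone.} To see this we write
\begin{equation}
c_L=\frac{a_1\av{y^{N-1}K^L_1}+a_3\av{y^{N-1}K^L_3}}
{a_0\av{y^{N-1}}+a_2\av{y^{N-1}P_2}}.
\end{equation}
The four $a_l$ vary independently with the four populations, and $K_1^L\ge1$
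because $\gamma<2$. The coefficients of $a_2$ and $a_3$ must therefore both
vanish. By eq.~(\ref{rod}) the first is $(N-1)(N-2)$ times a positive number,
so it remains to exclude $N=1$. We use
\[
\mu'=\frac1\beta-\frac{1}{\beta\gamma^2(1+\beta\mu)},\qquad
(1-\mu^2)P_3'=\frac{12}{7}(P_2-P_4).
\]
With $\zeta=\beta u/2$, eq.~(\ref{rod}) also gives
$\av{P_l/(1+\beta\mu)}=\av{(-\zeta)^l/(1+\beta\mu)}$. Hence
\begin{equation}
\av{K^L_3}=\av{\frac{1}{1+\beta\mu}\left[\frac{\zeta^3}{\beta\gamma^2}
+\frac{4\zeta^2(1-\zeta^2)}{7\gamma}\right]}.
\end{equation}
This is positive because $0\le\zeta<1$, which completes the proof.

A lower cut on $z$ also spoils eq.~(\ref{sum}). Parents barely able to produce a
$\Lambda$ above the cut obey eq.~(\ref{end}), which is not a function of $X$.

\head{Bounds on the spin transfer.}
We now use assumption 4. Let $F_{\lambda m,\lambda'm'}$ be the product of the
amplitude for quark helicity $\lambda$ and parent helicity $m$ with the
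conjugate amplitude for $\lambda',m'$, summed over unobserved states. This matrix
is positive. It vanishes unless $m-\lambda=m'-\lambda'$, and it is unchanged
when all helicities are reversed. Its independent elements are
\[
F_m=F_{+m,+m},\qquad f_k=F_{+\,k+\frac12,\;-\,k-\frac12}=f_{-k}^* .
\]
Since $F$ splits into blocks of size at most two, positivity is equivalent to
\begin{equation}
F_m\ge0,\qquad |f_k|^2\le F_{\frac12+k}\,F_{\frac12-k}\qquad(k=0,\dots,j-1).
\label{pos}
\end{equation}
These are the known conditions of Soffer \cite{sof} and their extension to
higher spin \cite{bm,fu}. We ask what they imply for the $\Lambda$, when the
spin of the parent is not observed.

A quark of positive helicity gives $\rho_{mm}=F_m$. A quark polarized along
axis 1 gives $\rho_{mm}=\frac12(F_m+F_{-m})$ and
$\rho_{k+\frac12,k-\frac12}=\frac12f_k$. With a bar denoting
$\av{y^{N-1}\cdots}$, the moments of $D$, $G$ and $H$ are
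\begin{equation}
\sum_m\bar d_mF_m,\qquad \sum_m\bar g_mF_m,\qquad
\bar h_0f_0+2\sum_{k>0}\bar h_k\,{\rm Re}f_k .
\end{equation}
The variables fall into groups which eq.~(\ref{pos}) does not connect. One group
is $F_{-J}$ alone. The others are $\{F_{\frac12+k},F_{\frac12-k},f_k\}$, one for
each $k\ge0$. The pair $(c_L,c_T)$ is the average of the pairs given by the
separate groups, with their yields as arbitrary nonnegative weights.

Put $\kappa_m=\bar g_m/\bar d_m$ and
$s_k=\bar h_k/(\bar d_{k+\frac12}\bar d_{k-\frac12})^{1/2}$. The first group
gives the point $(-\kappa_J,0)$. In a group with $k>0$ we set
$\bar d_{k+\frac12}F_{\frac12+k}=\cos^2(\psi/2)$ and
$\bar d_{k-\frac12}F_{\frac12-k}=\sin^2(\psi/2)$. As $\psi$ and $f_k$ vary, the
group fills the ellipse bounded by
\begin{equation}
c_L=\frac{\kappa_{k+\frac12}-\kappa_{k-\frac12}}{2}
+\frac{\kappa_{k+\frac12}+\kappa_{k-\frac12}}{2}\cos\psi,\qquad
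c_T=s_k\sin\psi .
\label{ell}
\end{equation}
The group $k=0$ gives $c_L=\kappa_{1/2}$ and $|c_T|\le|s_0|$, which is the same
formula since $\kappa_{-1/2}=-\kappa_{1/2}$. We conclude that
{\em the allowed domain for the $N$th moment is the convex hull of the point
$(-\kappa_J,0)$ and the ellipses (\ref{ell}).} Every point of the hull is
produced by some positive $F$, so the domain cannot be reduced without further
dynamical input. For the $\Sigma^*$ it is fixed by the six functions in
table~\ref{tab:k}.

For $N=2$ the domain has a simple form for all decays. By eq.~(\ref{sum}) we
need only the range of $(X,Y)$. This is obtained by putting $\bar d_m=1$,
$\bar g_m=m$ and $\bar h_k=\frac12\sqrt{j^2-k^2}$. In the variables
$\xi=X-\frac12$ and $\eta=2Y$ the ellipses have semiaxes $k$ and
$\sqrt{j^2-k^2}$. They are therefore inscribed in the square
$|\xi|+|\eta|\le j$, which they touch at $|\xi|=k^2/j$. The three corners
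$(-j,0)$ and $(0,\pm j)$ are allowed.

Near the fourth corner we must maximize $\xi+\alpha\eta$ with $|\alpha|<1$. On
the $k$th ellipse the maximum is $[k^2+\alpha^2(j^2-k^2)]^{1/2}$, which is
largest for $k=j-1$. This corner is therefore rounded off by the last ellipse.
For $J\ge\frac32$ the exact domain is
\begin{equation}
\begin{gathered}
2|Y|\le J+X,\qquad 2|Y|\le J+1-X,\\
\frac{(X-\frac12)^2}{(J-\frac12)^2}+\frac{2Y^2}{J}\le1\quad\mbox{if}\quad
X\ge\frac12+\frac{(J-\frac12)^2}{J+\frac12},
\end{gathered}
\label{dom}
\end{equation}
with $c_L=t_LX$ and $c_T=t_TY$. For $J=\frac12$ the last ellipse is a segment
and the domain is Soffer's triangle.

A fully polarized parent cannot give a $\Lambda$ polarization above one, so
$|t_L|\le1/J$ and $|t_T|\le1/J$ for any decay. The square gives
$|X|+2|Y|\le J+1$. This answers the third question:
\begin{equation}
|c_L|+2|c_T|\le1+\frac1J .
\label{bound}
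\end{equation}
The bound holds for the momentum weighted polarization of $\Lambda$'s which
descend from a spin $J$ baryon by any parity conserving cascade. By
eq.~(\ref{t}) it is approached for $\epsilon=1$ and $\beta\to0$. For the
$\Sigma^*$ the right hand side is $5/3$, whereas the Soffer inequality for the
$\Lambda$ allows 3. Eq.~(\ref{dom}) also gives $|c_T|\le t_T=0.664$.

The case of equality has a direct meaning. We have $X+2Y=J+1$ only if
$F_{-J}=0$ and every populated group lies at its point of contact,
$\cos\psi=k/j$. Then $F_{\frac12\pm k}\propto j\pm k$ and $f_k$ is positive and
maximal. These are the products of the Clebsch-Gordan coefficients
$\sqrt{(j\pm k)/2J}$. They describe a quark which keeps its spin and joins a
spectator of spin $J-\frac12$ and helicity $k$.

For the $\Sigma^*$ this side of the domain is therefore exactly the quark model
with an aligned diquark, introduced for heavy baryons by Falk and Peskin
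\cite{fp,gal}. If $w_1$ is the probability of diquark helicity $\pm1$, then
$X=(1+w_1)/2$ and $Y=1-w_1/4$. The unaligned value $w_1=2/3$ gives $X=Y=5/6$,
and hence $5/9$ in the static limit. Eq.~(\ref{bound}) shows that no
fragmentation mechanism can give more than $5/9$ for both transfers at once. The
corresponding value for spin $J$, $(J+1)/3J$, is the one known from optimal
cloning of a spin into $2J$ copies \cite{gm}.

\begin{table}[t]
\caption{Longitudinal transfer for the $N$th moment, with a spin structure
independent of $z_B$. The values also hold at fixed $z$ for
$D_B\propto z_B^{-N}$. We use $\beta=0.0666$ for the $\Sigma^0$ and $0.183$ for
the $\Sigma^*$. The first two rows follow from eqs.~(\ref{new}) and (\ref{uN}).
The last is $\bar g_{1/2}/\bar d_{1/2}$.}
\label{tab:c}
\centering
\vskip 0.4cm
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|c|c|c|c|}\hline\hline
 & constant & $N=2$ & $5$ & $10$ & $20$ & $\infty$\\ \hline\hline
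$\Sigma^0$: $c_L/\Delta q$ & $-1/3$ & $-1/3$ & $-0.337$ & $-0.352$ & $-0.400$ & $-1$\\
$\Sigma^*$: $c_L/\Delta q$ & $5/3$ & $1.644$ & $1.616$ & $1.538$ & $1.385$ & $1$\\
$\Sigma^*$, $w_1=0$: $c_L$ & $1/3$ & $0.329$ & $0.337$ & $0.427$ & $0.617$ & $1$\\
\hline\hline
\end{tabular}
\end{table}

\bigskip
\noindent
Table~\ref{tab:c} shows the size of the effects. For orientation, a spectrum
$(1-z_B)^3$ has the local exponent $N=10$ at $z_B=0.77$, which for the
$\Sigma^*$ corresponds to $z\simeq0.63$. The constant coefficients are accurate
to a few percent for $N\le5$. At $N=10$ and $20$ the $\Sigma^*$ transfer of
ref.~\cite{al} is reduced by 8\% and 17\%. For $w_1=0$ the transfer is instead
raised by 28\% and 85\%. Even the sign can change. In the aligned quark model a
constant coefficient gives $(1+w_1)/3$, which is always positive. The endpoint
value from eq.~(\ref{end}) is $(4-5w_1)/(4-3w_1)$, which is negative for
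$w_1>4/5$.

Eq.~(\ref{main}) does not rely on factorization and applies also to parents from
the target remnant. It does require the axes (\ref{axes}) and acceptance
corrected data, and it does not cover weak decays. The bounds rely on the
probability interpretation of fragmentation functions, so they are leading order
statements about the current fragmentation region. Eq.~(\ref{bound}) applies to
the full momentum weighted integral. For higher moments eq.~(\ref{ell}) must be
used, and for the $\Sigma^*$ this domain tends to Soffer's triangle as
$N\to\infty$. The relative yields of the parents and the matrix $F$ itself must
still come from data or from a model.

\begin{thebibliography}{99}
\bibitem{lep} ALEPH Collaboration, Phys. Lett. B374, 319 (1996); OPAL
Collaboration, Eur. Phys. J. C2, 49 (1998).
\bibitem{dis} E665 Collaboration, Eur. Phys. J. C17, 263 (2000); HERMES
Collaboration, Phys. Rev. D74, 072004 (2006); COMPASS Collaboration, Eur. Phys.
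J. C64, 171 (2009); CLAS Collaboration, {\em Longitudinal spin transfer to
$\Lambda$ hyperons in semi-inclusive deep inelastic scattering with the CLAS12
spectrometer}.
\bibitem{nlo} B. J\"ager, Z.-B. Kang, M. Stratmann, W. Vogelsang, F. Wunder and
C. Zhang, arXiv:2612.05480.
\bibitem{al} D. Ashery and H. J. Lipkin, Phys. Lett. B469, 263 (1999),
hep-ph/9908355.
\bibitem{gus} G. Gustafson and J. H\"akkinen, Phys. Lett. B303, 350 (1993).
\bibitem{koz} A. Kotzinian, A. Bravar and D. von Harrach, Eur. Phys. J. C2, 329
(1998).
\bibitem{zhou} S.-S. Zhou, Y. Chen, Z.-T. Liang and Q.-H. Xu, arXiv:0902.1883.
\bibitem{pan} Y.-L. Pan, K.-B. Chen, Y.-K. Song and S.-Y. Wei,
arXiv:2311.04462.
\bibitem{bec} F. Becattini, G. Cao and E. Speranza, Eur. Phys. J. C79, 741
(2019).
\bibitem{xia} X.-L. Xia, H. Li, X.-G. Huang and H. Z. Huang, arXiv:1905.03120.
\bibitem{zhao} J. Zhao, Z. Zhang, Z.-T. Liang, T. Liu and Y.-J. Zhou, Phys. Rev.
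D106, 094006 (2022).
\bibitem{fu} D. Fu, Y. Dong, S. Kumano and J.-J. Xie, arXiv:2602.11587.
\bibitem{mel} H. J. Melosh, Phys. Rev. D9, 1095 (1974).
\bibitem{jw} M. Jacob and G. C. Wick, Ann. Phys. 7, 404 (1959).
\bibitem{bf} N. Byers and S. Fenster, Phys. Rev. Lett. 11, 52 (1963).
\bibitem{gat} R. Gatto, Phys. Rev. 109, 610 (1958).
\bibitem{hay} S. Hayakawa, Phys. Rev. 108, 1533 (1957).
\bibitem{sof} J. Soffer, Phys. Rev. Lett. 74, 1292 (1995).
\bibitem{bm} A. Bacchetta and P. J. Mulders, Phys. Lett. B518, 85 (2001).
\bibitem{fp} A. F. Falk and M. E. Peskin, Phys. Rev. D49, 3320 (1994).
\bibitem{gal} M. Galanti et al., JHEP 11, 067 (2015).
\bibitem{gm} N. Gisin and S. Massar, Phys. Rev. Lett. 79, 2153 (1997).
\end{thebibliography}

\end{document}
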